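\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\sA}{\mathsf A}
\newcommand{\sM}{\mathsf M}
\newcommand{\cS}{\mathcal S}
\newcommand{\dd}{{\rm d}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dive}{\operatorname{div}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{rems}[thm]{Remarks}
\numberwithin{equation}{section}

\title{Convergence of the solutions of discounted\\ first order mean field games with local coupling:\\ selection by a Mather measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

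\begin{document}
\maketitle

\begin{abstract}
Given a Hamiltonian $H(x,p,m)$ on the torus $\T^d$ that is strictly convex in $p$, strictly monotone in the sense of Lasry and Lions, and of power growth, we consider the stationary mean field game
$$\lambda u_\lambda+H(x,Du_\lambda,m_\lambda)=0,\qquad \lambda m_\lambda-\dive\big(m_\lambda D_pH(x,Du_\lambda,m_\lambda)\big)=\lambda .$$
The ergodic system obtained as $\lambda\to0$ has in general many solutions, because its density may vanish. Convergence of the whole family of normalized value functions was known only under additional conditions.

We prove that this family always converges, uniformly and strongly in the natural Sobolev space. The limit is the only critical subsolution that maximizes a linear functional under one constraint, given by a Mather measure. The discount may be weighted by a function that vanishes or changes sign, and the source may be any bounded density with full support. Two smooth examples on the circle show that neither the normalization nor the support condition can be dropped.
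\end{abstract}

\noindent\textbf{\textit{Key words and phrases---}} Mean field games, vanishing discount, selection problem, Mather measures, optimal transport.

\smallskip
\noindent 2020 \emph{Mathematics Subject Classification.} 35Q89, 35B40, 35F21, 37J51, 49N80.

\section{Introduction}

Let $\T^d=\R^d/\mathbb Z^d$, and let $H:\T^d\times\R^d\times[0,+\infty[\,\to\R$ be a continuous Hamiltonian, convex in the momentum $p$ and decreasing in the density $m$. The subject of this paper is the stationary first order mean field game
\begin{equation}\label{MFGl}\tag{MFG$_\lambda$}
\begin{cases}
\lambda\alpha(x)u+H(x,Du,m)=0&\text{in }\T^d,\\
\lambda\alpha(x)m-\dive\big(mD_pH(x,Du,m)\big)=\lambda\rho(x)&\text{in }\T^d.
\end{cases}
\end{equation}
It describes a population, in the sense of \cite{LL,HMC}, whose members enter at rate $\lambda\rho$, leave at rate $\lambda\alpha$, and pay for the crowd around them. The \emph{standard case} is $\alpha=\rho=1$ and $H=H_0(x,p)-f(x,m)$. Letting $\lambda\to0^+$ leads to the ergodic system
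\begin{equation}\label{MFG0}\tag{MFG$_0$}
\begin{cases}
c\,\alpha(x)+H(x,Dw,m)=0&\text{in }\T^d,\\
\dive\big(mD_pH(x,Dw,m)\big)=0&\text{in }\T^d,\qquad \int\alpha m=\int\rho .
\end{cases}
\end{equation}
Solutions are understood in the weak sense of Definition \ref{def}. The constant $c$ and the density $m$ in \eqref{MFG0} are unique, but $w$ is not, even modulo constants. Only an inequality is imposed in the vacuum $\{m=0\}$, and the heights of $w$ on different pieces of $\{m>0\}$ can often be varied separately. The \emph{selection problem} asks whether the value functions $u_\lambda$ of \eqref{MFGl} nevertheless converge, once an additive constant is removed.

For a single Hamilton--Jacobi equation, the question comes from the work of Lions, Papanicolaou and Varadhan \cite{LPV}. Davini, Fathi, Iturriaga and Zavidovique \cite{DFIZ} answered it for convex Hamiltonians. Discounts that vanish somewhere were treated by Zavidovique \cite{Z}, and then by Chen, Fathi, Zavidovique and Zhang \cite{CFZZ}. The latter authors freeze the unknown inside the Hamiltonian, and show that it is enough for the discount to have positive integral against the Mather measures of the critical Hamiltonian. The same integrals single out the limit as an extremal subsolution. See \cite{DNYZ} for discounts that change sign.

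For mean field games with a uniformly elliptic diffusion there is no vacuum, and the vanishing discount limit was determined in \cite{CP,CiP}. The first order problem with local coupling was taken up by Gomes, Mitake and Terai \cite{GMT}. For a quadratic Hamiltonian, they proved convergence under conditions that yield classical solutions, and they found a criterion that subsequential limits must satisfy. Mitake and Terai \cite{MT} studied the standard case with weak solutions in the style of Cardaliaguet and Graber \cite{CG}. They proved well-posedness, showed that every subsequential limit minimizes a selection functional, and deduced convergence in an example. More recently, Terai \cite{T} gave a sufficient condition under which the whole normalized family converges. A related system with nonlocal coupling is studied in \cite{IMWX}. To our knowledge, convergence without an extra condition was open, even for $H=\frac12|p|^2+V(x)-m$.

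Here we prove that the whole family converges, allowing a degenerate discount as in \cite{CFZZ} and obtaining a similar description of the limit. We freeze the density at its limit $\bar m$. This produces a convex Hamiltonian, a priori only measurable in $x$, for which $\bar m$ plays the part of a Mather measure. The non--degeneracy condition of \cite{CFZZ} for this measure reads $\int\alpha\bar m>0$, and the system enforces it. Testing against $\bar m$ shows that every limit is an extremal subsolution; in the standard case this is the necessary condition of \cite{GMT,MT}. The new step is that \emph{the extremal subsolution is unique}. Indeed, a region where a subsolution is strict carries no Mather mass, so raising the subsolution there leaves the constraint untouched. Extremal subsolutions therefore solve the Hamilton--Jacobi equation in the vacuum as well. Since they form a convex set, strict convexity of $H$ leaves only one.

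\subsection{Setting}

Integrals without a domain are taken over $\T^d$ with respect to Lebesgue measure. We write $t^\pm=\max(\pm t,0)$, and a prime on an exponent denotes its conjugate. The following conditions hold throughout.
\begin{itemize}
\item[\bf(H1)] (Convexity) $H$ is strictly convex and differentiable in $p$, and $H$ and $D_pH$ are continuous.
\item[\bf(H2)] (Monotonicity) For all $x$, $p_1$, $p_2$ and all $m_1\neq m_2$,
$$\big(m_1D_pH(x,p_1,m_1)-m_2D_pH(x,p_2,m_2)\big)\cdot(p_1-p_2)>(m_1-m_2)\big(H(x,p_1,m_1)-H(x,p_2,m_2)\big).$$
\item[\bf(H3)] (Growth) There are $C>0$, $q,r>1$ and $\beta\in[0,1]$, with $\beta<(r-1)(q-1)$, such that
$$\frac{|p|^r}{C(1+m)^\beta}-C(1+m)^{q-1}\le H(x,p,m)\le \frac{C|p|^r}{(1+m)^\beta}-\frac{m^{q-1}}C+C .$$
\item[\bf(D)] (Data) $\alpha\in C(\T^d)$ and $\max\alpha>0$; $\rho\in L^\infty(\T^d)$, $\rho\ge0$ and $\int\rho=1$.
\end{itemize}
We set
$$s=\frac{rq}{q-1+\beta},\qquad\text{so that}\quad s\ge r\quad\text{and}\quad s>q'.$$
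By $\supp\rho$ we mean the support of the measure $\rho\,\dd x$, and likewise for other densities.

\begin{definition}\label{def}
A \emph{solution} of \eqref{MFGl} is a pair $(u,m)\in W^{1,s}(\T^d)\times L^q(\T^d)$, with $m\ge0$, such that:
\begin{itemize}
\item $\lambda\alpha u+H(x,Du,m)\le0$ a.e., with equality a.e.\ on $\{m>0\}$;
\item the second equation holds in the sense of distributions.
\end{itemize}
Solutions $(c,w,m)\in\R\times W^{1,s}(\T^d)\times L^q(\T^d)$ of \eqref{MFG0} are defined in the same way.
\end{definition}

\subsection{Main results}

\subsubsection{Convergence of the solutions of \texorpdfstring{\eqref{MFGl}}{}}

We begin with existence and compactness. For the standard case, compare \cite{CG,MT}.

\begin{thm}\label{thm0}
For every $\lambda\in\,]0,1]$, system \eqref{MFGl} has a solution $(u_\lambda,m_\lambda)$, and $m_\lambda$ is unique. The numbers $\lambda\int u_\lambda$ are bounded, and the functions $u_\lambda-\int u_\lambda$ are bounded in $W^{1,s}(\T^d)$ and in some H\"older space, uniformly over all such $\lambda$ and all solutions.

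System \eqref{MFG0} has solutions, and all of them have the same constant $\bar c$ and the same density $\bar m$.
\end{thm}

We define the frozen Hamiltonian and its set of subsolutions by
$$\bar H(x,p)=\bar c\,\alpha(x)+H\big(x,p,\bar m(x)\big),\qquad
\cS=\big\{w\in W^{1,s}(\T^d)\mid \bar H(x,Dw)\le0\text{ a.e.}\big\}.$$
The main result is the following.

\begin{thm}\label{main}
Suppose that $\supp\rho=\T^d$. Then there is a function $u_0$ with the following properties.
\begin{enumerate}
\item As $\lambda\to0^+$, we have $\lambda u_\lambda\to\bar c$ uniformly, $m_\lambda\to\bar m$ in $L^q(\T^d)$, and
$$u_\lambda-\int u_\lambda\,\alpha\bar m\ \longrightarrow\ u_0\qquad\text{uniformly and strongly in }W^{1,s}(\T^d).$$
\item The triple $(\bar c,u_0,\bar m)$ solves \eqref{MFG0}, and $\bar H(x,Du_0)=0$ a.e.\ on all of $\T^d$. The function $u_0$ is the only maximizer of $\int w\rho$ among the subsolutions $w\in\cS$ that satisfy
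$$\int w\,\alpha\bar m\le0 .$$
\end{enumerate}
\end{thm}

The limit also has a description by optimal transport. Put
$$h(y,x)=\sup\{w(x)-w(y)\mid w\in\cS\}.$$
This is a continuous function, which plays the role of the Peierls barrier for $y\in\supp\bar m$ (Lemma \ref{lattice} and Remark \ref{mather}). If $\alpha\ge0$ and $\nu$ is a probability measure on $\T^d$, let $W(\nu)$ be the minimum of $\int h(y,x)\,\dd\pi(y,x)$ over the measures $\pi$ on $\T^d\times\T^d$ with marginals $\alpha\bar m\,\dd y$ and $\nu$.

\begin{thm}\label{formula}
Suppose that $\supp\rho=\T^d$. Then $u_0(x)=\min_{y\in\supp\bar m}\{u_0(y)+h(y,x)\}$ for every $x$. If moreover $\alpha\ge0$, then
$$u_0(x)=\inf_{0<t\le1}\frac{W\big((1-t)\rho+t\delta_x\big)-(1-t)W(\rho)}{t}.$$
\end{thm}

For $t=1$ the quotient equals $\int h(y,x)\alpha(y)\bar m(y)\,\dd y$. This is the expression that \cite{CFZZ} minimizes over all Mather measures in the uncoupled problem.

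For an arbitrary source, the gradients still converge on the set
$$\Sigma=\supp\rho\cup\{\bar m>0\}.$$

\begin{thm}\label{general}
For any choice of solutions, $\lambda u_\lambda\to\bar c$ uniformly, $m_\lambda\to\bar m$ in $L^q(\T^d)$, and $Du_\lambda$ converges strongly in $L^s(\Sigma)$ as $\lambda\to0^+$. If $\Omega$ is a connected open set with $|\Omega\setminus\Sigma|=0$, and if $x_0\in\overline\Omega$, then $u_\lambda-u_\lambda(x_0)$ converges uniformly on $\overline\Omega$.
\end{thm}

\begin{rems} Some comments on the hypotheses are in order.
\begin{enumerate}
\item Condition {\bf(H2)} is the strict form of Lions' uniqueness condition. If $H=H_0-f$ and $H_0$ is convex, it holds as soon as $f$ is strictly increasing in $m$.
\item No variational structure is used. For instance, the congestion Hamiltonian
$$H=\frac{|p|^2}{2(1+m)^\beta}+V(x)-m^{q-1},\qquad 0\le\beta\le1,\quad\beta<q-1,$$
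is admissible for every continuous $V$. Indeed, if $K$ denotes its first term, the Jacobian of $(p,m)\mapsto(mD_pK,-K)$ has nonnegative symmetric part, because $\beta m\le2(1+m)$.
\item The exponents are not tied to the dimension, and the data are only continuous in $x$. Nothing is assumed about the regularity of $\bar m$ or about the set $\{\bar m=0\}$.
\item The condition $\max\alpha>0$ is necessary for existence, since every solution satisfies $\int\alpha m_\lambda=1$.
\end{enumerate}
\end{rems}

\subsubsection{Uniqueness for \texorpdfstring{\eqref{MFGl}}{} and sharpness}

A single equation whose discount changes sign can have several solutions, some of which diverge \cite{DNYZ}. This does not happen for the system. The next statement is due to \cite{MT} in the standard case.

\begin{thm}\label{unique}
If $\supp\rho=\T^d$, then \eqref{MFGl} has exactly one solution for each $\lambda\in\,]0,1]$.
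\end{thm}

One might hope to replace the normalization in Theorem \ref{main} by $u_\lambda-\bar c/\lambda$, or to remove connectedness from Theorem \ref{general}. Both improvements are false.

\begin{thm}\label{counter}
Let $d=1$, $\alpha=1$ and $H=\frac12p^2+V(x)-m$.
\begin{enumerate}
\item If $\rho=1$ and $V(x)=\frac{3\pi}2\cos^3(2\pi x)$, then $\bar c=0$, and $u_\lambda\le-\kappa\lambda^{-1/9}$ for some $\kappa>0$ and all small $\lambda$.
\item There are $V,\rho\in C^\infty(\T)$ such that $\Sigma=\supp\rho$ consists of two disjoint arcs and the following holds. For any choice of solutions, and any $x,y$ in different arcs, $u_\lambda(x)-u_\lambda(y)$ has no limit as $\lambda\to0^+$.
\end{enumerate}
\end{thm}

We single out the standard case, which answers the selection problem of \cite{GMT,MT,T}.

\begin{cor}
Let $H_0(x,p)$ be strictly convex and differentiable in $p$, with $H_0$ and $D_pH_0$ continuous. Let $f(x,m)$ be continuous and strictly increasing in $m\ge0$. Suppose that, for some $q,r>1$,
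$$C^{-1}|p|^r-C\le H_0\le C|p|^r+C,\qquad C^{-1}m^{q-1}-C\le f\le Cm^{q-1}+C.$$
Let $(u_\lambda,m_\lambda)$ be the solution of
$$\lambda u+H_0(x,Du)=f(x,m),\qquad \lambda m-\dive\big(mD_pH_0(x,Du)\big)=\lambda\qquad\text{in }\T^d.$$
Then $u_\lambda-\int u_\lambda$ converges as $\lambda\to0^+$, uniformly and strongly in $W^{1,rq'}(\T^d)$.
\end{cor}

This is Theorem \ref{main} with $\beta=0$.

\subsection{Plan of the paper}

Section \ref{s2} eliminates the density and recalls two classical results. The elimination is a known device, due to Lions (see \cite{Mu}), and the use of monotone operators for stationary games goes back at least to \cite{FG}. Section \ref{s3} contains the estimates on discounted solutions, and Section \ref{s4} describes the ergodic system and its subsolutions.

Section \ref{s5} proves the key lemma on extremal subsolutions. It uses the bump construction of Perron's method \cite{I,FS}, and its conclusion is akin to the uniqueness of Kantorovich potentials when one marginal has full support \cite{San}. Theorems \ref{main}, \ref{formula} and \ref{general} are proved in Section \ref{s6}, Theorem \ref{unique} in Section \ref{s7}, and Theorem \ref{counter} in Section \ref{s8}.

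The letter $C$ stands for positive constants that depend only on the data, unless stated otherwise.

\section{Preliminaries on monotone quasilinear equations}\label{s2}

Taking $p_1=p_2$ in {\bf(H2)} shows that $H$ is strictly decreasing in $m$. By {\bf(H3)}, it tends to $-\infty$ as $m\to+\infty$. Hence, for each $(x,p,a)\in\T^d\times\R^d\times\R$, there is exactly one $m\ge0$ such that
\begin{equation}\label{compl}
a+H(x,p,m)\le0,\qquad m\big(a+H(x,p,m)\big)=0 .
\end{equation}
We call it $\sM(x,p,a)$, and we set $\sA(x,p,a)=\sM\,D_pH(x,p,\sM)$. The first condition in Definition \ref{def} then says that $m=\sM(x,Du,\lambda\alpha u)$.

\begin{lem}\label{bounds}
The maps $\sA$ and $\sM$ are continuous, and
\begin{gather}
|\sA|^{s'}+\sM^q\le C\big(1+|p|^s+|a|^{q'}\big),\label{b1}\\
a\le C(1+\sM)^{q-1},\qquad |p|^s\le C\big(1+\sM^q+|a|^{q'}\big),\label{b2}\\
\sA\cdot p+\sM a\ge C^{-1}\sM^q-C.\label{b3}
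\end{gather}
Consequently,
\begin{equation}\label{b4}
\sA\cdot p\ge C^{-1}|p|^s-C(1+|a|^s),\qquad |\sA|+\sM\le C(1+|p|+|a|)^{s-1}.
\end{equation}
\end{lem}

\begin{proof}
Write $m=\sM(x,p,a)$ and $n=1+m$. The lower bound in {\bf(H3)} gives $C^{-1}|p|^rn^{-\beta}+a\le Cn^{q-1}$. This contains the first part of \eqref{b2}. It also gives
$$|p|^r\le Cn^\beta\big(n^{q-1}+|a|\big)\le C\big(n+|a|^{1/(q-1)}\big)^{q-1+\beta},$$
and the second part follows by raising to the power $s/r$.

If $m>0$, then $a+H=0$, and the upper bound in {\bf(H3)} gives $n^{q-1}\le C(|p|^rn^{-\beta}+1+|a|)$. This inequality is trivial if $m=0$. So either $n^{q-1+\beta}\le C|p|^r$ or $n^{q-1}\le C(1+|a|)$. In both cases $n^q\le C(1+|p|^s+|a|^{q'})$.

Next put $N=n^{q/s}$ and $R=|p|+N$. Then $N^r=n^{q-1+\beta}$ and $N^{s-r}=n^{1-\beta}$. By {\bf(H3)}, $|H(x,\cdot,m)|\le CR^rn^{-\beta}$ on the ball of radius $2R$. Convexity gives $|D_pH(x,p,m)|\le CR^{r-1}n^{-\beta}$, so that
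$$|\sA|\le CR^{r-1}N^{s-r}\le CR^{s-1}.$$
This proves \eqref{b1}. The map $\sM$ is thus locally bounded, and its graph is closed by \eqref{compl}. Hence $\sM$ and $\sA$ are continuous.

By \eqref{compl} and convexity, $\sA\cdot p+ma=m(D_pH\cdot p-H)\ge-mH(x,0,m)$, which gives \eqref{b3}. Finally, \eqref{b4} follows from \eqref{b1}--\eqref{b3}, Young's inequality and $q'<s$.
\end{proof}

\begin{lem}\label{mono}
Fix $x$. For $i=1,2$, let $A_i$ and $m_i$ be the values of $\sA$ and $\sM$ at $(x,p_i,a_i)$. Then
$$Q:=(A_1-A_2)\cdot(p_1-p_2)+(m_1-m_2)(a_1-a_2)\ge0 .$$
If $Q=0$, then $m_1=m_2$ and $A_1=A_2$. If in addition $m_1>0$, then $p_1=p_2$ and $a_1=a_2$.
\end{lem}

\begin{proof}
Let $H_i=H(x,p_i,m_i)$. By \eqref{compl},
$$(m_1-m_2)\big((a_1+H_1)-(a_2+H_2)\big)=-m_1(a_2+H_2)-m_2(a_1+H_1)\ge0 .$$
So $Q\ge(A_1-A_2)\cdot(p_1-p_2)-(m_1-m_2)(H_1-H_2)$. If $m_1\ne m_2$, the right hand side is positive by {\bf(H2)}. If $m_1=m_2>0$, it is positive by strict convexity unless $p_1=p_2$, and in that case $a_1=-H_1=-H_2=a_2$. If $m_1=m_2=0$, then $A_1=A_2=0$ and $Q=0$.
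\end{proof}

We will use the theorem of Browder and Minty in the following form; see \cite[Chapter III]{KS}.

\begin{prop}\label{minty}
Let $X$ be a reflexive Banach space, and let $T:X\to X^*$ be continuous and monotone.
\begin{enumerate}
\item If the set $\{u\mid\langle Tu,u\rangle\le0\}$ is bounded, then $T$ has a zero.
\item If $u_n\rightharpoonup u$, $Tu_n\rightharpoonup\zeta$ and $\langle Tu_n,u_n\rangle\to\langle\zeta,u\rangle$, then $Tu=\zeta$.
\end{enumerate}
\end{prop}

We also need the interior H\"older estimate for quasilinear equations. For $s\le d$ it is in Serrin \cite{Se}, and for $s>d$ it is Morrey's inequality. Here $B_t\subset\R^d$ is the ball of radius $t$ centered at $0$.

\begin{prop}\label{serrin}
Let $v\in W^{1,s}(B_2)$ be a weak solution of $\dive\mathcal A(x,v,Dv)=\mathcal B(x,v,Dv)$, where $\mathcal A$ and $\mathcal B$ are Carath\'eodory functions with
$$\mathcal A(x,z,p)\cdot p\ge\Lambda^{-1}|p|^s-\Lambda(1+|z|^s),\qquad|\mathcal A(x,z,p)|+|\mathcal B(x,z,p)|\le\Lambda(1+|z|+|p|)^{s-1}.$$
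If $\|v\|_{W^{1,s}(B_2)}\le R$, then $\|v\|_{C^{0,\gamma}(\overline{B_1})}\le K$, where $\gamma\in\,]0,1[$ and $K$ depend only on $d$, $s$, $\Lambda$ and $R$.
\end{prop}

\section{The normalized \texorpdfstring{$u_\lambda$}{u}'s are equi-H\"older}\label{s3}

For $\lambda\in\,]0,1]$, define $T_\lambda:W^{1,s}(\T^d)\to W^{1,s}(\T^d)^*$ by
\begin{equation}\label{Tl}
\langle T_\lambda u,\varphi\rangle=\int\sA(x,Du,\lambda\alpha u)\cdot D\varphi+\lambda\int\big(\alpha\,\sM(x,Du,\lambda\alpha u)-\rho\big)\varphi .
\end{equation}
By \eqref{b1} and $q'<s$, this operator is well defined and continuous. Its zeros are exactly the first components of the solutions of \eqref{MFGl}. Moreover,
\begin{equation}\label{TQ}
\langle T_\lambda u_1-T_\lambda u_2,u_1-u_2\rangle=\int Q\ge0,
\end{equation}
where $Q$ is the quantity of Lemma \ref{mono} for $(p_i,a_i)=(Du_i,\lambda\alpha u_i)$. The sign of $\alpha$ plays no role in this identity.

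\begin{lem}\label{apriori}
Let $\lambda\in\,]0,1]$ and $\langle T_\lambda u,u\rangle\le0$. Put $k=\lambda\int u$ and $v=u-\int u$. Then $|k|+\|v\|_{W^{1,s}}\le C$.
\end{lem}

\begin{proof}
Let $a=\alpha(k+\lambda v)$, $m=\sM(x,Dv,a)$ and $X=\|Dv\|_{L^s}$. By Poincar\'e's inequality, $\|v\|_{L^s}\le CX$. The hypothesis and \eqref{b3} give
$$C^{-1}\int m^q-C\le\lambda\int\rho u\le k+CX .$$
Hence $k^-\le C(1+X)$ and $\int m^q\le C(1+k^++X)$.

The set $\{\alpha\ge\frac12\max\alpha\}$ has positive measure, and on it \eqref{b2} gives $k^+\le C(1+m)^{q-1}+|v|$. Integrating the power $q'$ of this inequality, we get
$$(k^+)^{q'}\le C\Big(1+\int m^q+X^{q'}\Big)\le C\big(1+k^++X^{q'}\big).$$
So $|k|\le C(1+X)$. The second inequality in \eqref{b2} now yields $X^s\le C(1+X^{q'})$. Since $s>q'$, the number $X$ is bounded.
\end{proof}

\begin{prop}\label{exist}
For each $\lambda\in\,]0,1]$, system \eqref{MFGl} has a solution. All solutions have the same density $m_\lambda$ and the same flux $A_\lambda=m_\lambda D_pH(x,Du_\lambda,m_\lambda)$. These are bounded in $L^q$ and $L^{s'}$ respectively, uniformly in $\lambda$, and $\int\alpha m_\lambda=1$.
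\end{prop}

\begin{proof}
Existence follows from Lemma \ref{apriori} and Proposition \ref{minty}. For two solutions, \eqref{TQ} gives $Q=0$ a.e., and Lemma \ref{mono} applies. The bounds come from Lemma \ref{apriori} and \eqref{b1}. For the last identity, take $\varphi=1$ in \eqref{Tl}.
\end{proof}

For a solution $u_\lambda$ we will always write
$$k_\lambda=\lambda\int u_\lambda,\qquad v_\lambda=u_\lambda-\int u_\lambda .$$
The next lemma applies to $(k_\lambda,v_\lambda)$. With $\lambda=0$, it also applies to solutions of \eqref{MFG0}. Deducing pointwise differentiability from a scale invariant estimate is an idea of Bojarski and Reshetnyak \cite{B,Re}.

\begin{lem}\label{reg}
Let $\lambda\in[0,1]$ and $|k|+\|v\|_{W^{1,s}}\le R$. Put $a=\alpha(k+\lambda v)$, and suppose that
$$\dive\sA(x,Dv,a)=\lambda\big(\alpha\,\sM(x,Dv,a)-\rho\big)\quad\text{in }\T^d .$$
Then $v$ is H\"older continuous, with exponent and norm controlled by $R$ and the data. Moreover, $v$ is differentiable in the classical sense at a.e.\ point $x$, with differential $Dv(x)$.
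\end{lem}

\begin{proof}
We have $|a|\le\|\alpha\|_\infty(R+|v|)$. So the first assertion follows from \eqref{b4} and Proposition \ref{serrin}, applied to the lift of $v$ to $\R^d$. In particular, $a$ is bounded.

Let $x_0$ be an $L^s$ Lebesgue point of $Dv$, and let $p_0=Dv(x_0)$. For $\tau\in\,]0,1]$, set $v^\tau(y)=\tau^{-1}v(x_0+\tau y)-\kappa_\tau$, where the constant $\kappa_\tau$ makes the mean on $B_2$ vanish. By Poincar\'e's inequality, $v^\tau\to p_0\cdot y$ in $W^{1,s}(B_2)$ as $\tau\to0$. Furthermore,
$$\dive_y\sA(x,Dv^\tau,a(x))=\tau\lambda\big(\alpha(x)\sM(x,Dv^\tau,a(x))-\rho(x)\big),\qquad\text{where }x=x_0+\tau y .$$
By \eqref{b4}, Proposition \ref{serrin} applies with constants independent of $\tau$. So the $v^\tau$ are equi-H\"older on $\overline{B_1}$, and the convergence is uniform there. Therefore
$$\frac{v(x_0+\tau y)-v(x_0)}\tau=v^\tau(y)-v^\tau(0)\longrightarrow p_0\cdot y\quad\text{uniformly for }|y|\le1.\qedhere$$
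\end{proof}

\section{The ergodic system and its Mather measure}\label{s4}

\begin{prop}\label{limit}
Let $\lambda_n\to0^+$, and let $u_{\lambda_n}$ be solutions. Along a subsequence, $k_{\lambda_n}\to c$, $v_{\lambda_n}\to v$ uniformly and weakly in $W^{1,s}$, and $m_{\lambda_n}\rightharpoonup m$ in $L^q$, where $(c,v,m)$ solves \eqref{MFG0}.
\end{prop}

\begin{proof}
By Section \ref{s3}, we can extract a subsequence with these convergences and with $A_{\lambda_n}\rightharpoonup A$ in $L^{s'}$. Then $a_n=\lambda_n\alpha u_{\lambda_n}\to c\alpha$ uniformly, and $\int\alpha m=1$. From \eqref{Tl} we get $\dive A=0$, and also
$$\int A_{\lambda_n}\cdot Dv_{\lambda_n}=\lambda_n\int(\rho-\alpha m_{\lambda_n})v_{\lambda_n}\longrightarrow0=\int A\cdot Dv .$$
In addition, $\int m_{\lambda_n}a_n\to\int m\,c\alpha$. The map $(P,a)\mapsto(\sA,\sM)(\cdot,P,a)$ is continuous and monotone from $L^s(\T^d;\R^d)\times L^{q'}(\T^d)$ to its dual. So Proposition \ref{minty} gives $(A,m)=(\sA,\sM)(x,Dv,c\alpha)$, as required.
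\end{proof}

\begin{prop}\label{ergunique}
All solutions of \eqref{MFG0} have the same constant $\bar c$, the same density $\bar m$ and the same flux $\bar A$.
\end{prop}

\begin{proof}
Let $(c_i,w_i,m_i)$, $i=1,2$, be solutions with fluxes $A_i$. Let $Q$ be the quantity of Lemma \ref{mono} for $(p_i,a_i)=(Dw_i,c_i\alpha)$. Then
$$\int Q=\int(A_1-A_2)\cdot D(w_1-w_2)+(c_1-c_2)\int\alpha(m_1-m_2)=0 .$$
So $m_1=m_2$, $A_1=A_2$ and $(c_1-c_2)\alpha m_1=0$ a.e. Since $\int\alpha m_1=1$, we get $c_1=c_2$.
\end{proof}

This completes the proof of Theorem \ref{thm0}. We turn to the set $\cS$, which is convex. The next lemma says that no subsolution can be strict on a set charged by $\bar m$.

\begin{lem}\label{tight}
A function $w$ belongs to $\cS$ if and only if $(\bar c,w,\bar m)$ solves \eqref{MFG0}. In particular, every $w\in\cS$ satisfies $\bar H(x,Dw)=0$ a.e.\ on $\{\bar m>0\}$.
\end{lem}

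\begin{proof}
One implication is part of Definition \ref{def}. For the other, let $w\in\cS$ and let $(\bar c,\bar w,\bar m)$ be a solution. By convexity,
$$\bar A\cdot(Dw-D\bar w)\le\bar m\big(\bar H(x,Dw)-\bar H(x,D\bar w)\big)\le0\quad\text{a.e.}$$
The left hand side has integral zero, since $\dive\bar A=0$. So both inequalities are equalities a.e. By strict convexity, $Dw=D\bar w$ a.e.\ on $\{\bar m>0\}$, and hence $(\bar c,w,\bar m)$ is a solution.
\end{proof}

\begin{lem}\label{lattice}
The elements of $\cS$ are equi-H\"older and differentiable a.e. The set $\cS$ is closed under uniform limits, and under suprema and infima of arbitrary families when these are finite. The function $h$ is continuous, $h(y,y)=0$, and $h(y,\cdot)\in\cS$ for every $y$.
\end{lem}

\begin{proof}
By Lemma \ref{tight} and \eqref{b2}, $\|Dw\|_{L^s}\le C$ for all $w\in\cS$. So the first assertion follows from Lemma \ref{reg}, applied to $w-\int w$ with $\lambda=0$ and $k=\bar c$.

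The set $\cS$ is convex and closed in $W^{1,s}$, hence weakly closed. With the gradient bound, this makes it closed under uniform limits. The gradient of $\max(w_1,w_2)$ or of $\min(w_1,w_2)$ equals $Dw_1$ or $Dw_2$ at a.e.\ point, so $\cS$ is stable under finite maxima and minima. By equicontinuity, a finite-valued supremum or infimum is a uniform limit of these. The statements on $h$ follow.
\end{proof}

\begin{rem}\label{mather}
This remark explains our terminology and is not used in the proofs. Suppose that $\bar m$ is continuous, and let $\bar L$ be the Lagrangian conjugate to $\bar H$. Take $w\in\cS$, and let $\tilde\mu$ be the image of $\bar m\,\dd x/\int\bar m$ under $x\mapsto(x,D_p\bar H(x,Dw))$. This measure is closed because $\dive\bar A=0$, and its action is a multiple of $\int\bar A\cdot Dw=0$. Since $\cS\neq\emptyset$, the critical value of $\bar H$ is $0$ and $\tilde\mu$ is a Mather measure. The function $h$ is then the Ma\~n\'e potential, and $h(y,\cdot)$ is the Peierls barrier for $y\in\supp\bar m$; see \cite{FS,CFZZ}. In this situation, the first formula of Theorem \ref{formula} shows that $u_0$ is a viscosity solution of $\bar H(x,Du)=0$.
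\end{rem}

\section{The key lemma}\label{s5}

For $w\in\cS$, put
$$\Phi(w)=\int w\,(\rho-\alpha\bar m).$$
This functional is unchanged when a constant is added to $w$. We call $w\in\cS$ \emph{extremal} if it maximizes $\Phi$ on $\cS$.

The following construction will be used twice. Let $w\in W^{1,s}(\T^d)$ be continuous, and differentiable at $x_0$ with differential $p_0$. Let $\epsilon>0$. For small $\tau>0$, define
$$\ell(x)=w(x_0)+p_0\cdot(x-x_0)+\epsilon\big(\tau-2|x-x_0|\big),\qquad
\psi=\begin{cases}(\ell-w)^+&\text{if }|x-x_0|\le\tau,\\0&\text{otherwise.}\end{cases}$$
On the sphere $|x-x_0|=\tau$ we have $\ell-w=-\epsilon\tau+o(\tau)<0$. So $\psi$ is continuous and belongs to $W^{1,s}(\T^d)$. Also $\|\psi\|_\infty\to0$ as $\tau\to0$. The set $U=\{\psi>0\}$ is an open neighborhood of $x_0$, contained in the ball of radius $\tau$, and
\begin{equation}\label{bump}
|D(w+\psi)-p_0|=2\epsilon\ \text{ a.e.\ on }U,\qquad D\psi=0\ \text{ a.e.\ outside }U .
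\end{equation}

\begin{lem}\label{key}
If $w$ is extremal, then $\bar H(x,Dw)=0$ a.e.\ on $\Sigma$.
\end{lem}

\begin{proof}
On $\{\bar m>0\}$ this is Lemma \ref{tight}. On $\{\bar m=0\}$ we have $\bar H(x,p)=\bar c\alpha(x)+H(x,p,0)$. Since $w$ is a subsolution and is differentiable a.e., it is enough to prove that
\begin{equation}\label{super}
\bar c\,\alpha(x_0)+H(x_0,p_0,0)\ge0
\end{equation}
whenever $x_0\in\supp\rho$ and $w$ is differentiable at $x_0$ with differential $p_0$.

Suppose that \eqref{super} fails. By continuity, there is $\epsilon>0$ such that $\bar c\alpha(x)+H(x,p,0)<0$ for $|x-x_0|\le\epsilon$ and $|p-p_0|\le2\epsilon$. Construct $\psi$ and $U$ as above, with $\tau\le\epsilon$, and let $\tilde w=w+\psi$. Since $H$ decreases in $m$, \eqref{bump} gives
$$\bar H(x,D\tilde w)\le\bar c\,\alpha(x)+H(x,D\tilde w,0)<0\quad\text{a.e.\ on }U .$$
Outside $U$ we have $D\tilde w=Dw$ a.e. So $\tilde w$ belongs to $\cS$ and is strict on $U$. By Lemma \ref{tight}, $\bar m=0$ a.e.\ on $U$. Therefore
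$$\Phi(\tilde w)-\Phi(w)=\int_U\psi\rho .$$
This is positive, because $U$ is a neighborhood of a point of $\supp\rho$. So $w$ is not extremal, a contradiction.
\end{proof}

\begin{cor}\label{samegrad}
Any two extremal subsolutions have the same gradient a.e.\ on $\Sigma$.
\end{cor}

\begin{proof}
If $w_1$ and $w_2$ are extremal, so is $\frac12(w_1+w_2)$. By Lemma \ref{key}, for a.e.\ $x\in\Sigma$ the strictly convex function $\bar H(x,\cdot)$ vanishes at $Dw_1(x)$, at $Dw_2(x)$ and at their midpoint. Hence $Dw_1(x)=Dw_2(x)$.
\end{proof}

\section{Proof of the convergence theorems}\label{s6}

\subsection{Proofs of Theorems \ref{main} and \ref{general}}

We first test the discounted system against the Mather measure.

\begin{lem}\label{identity}
Let $u_\lambda$ be a solution of \eqref{MFGl} and let $w\in\cS$. Let $Q_\lambda$ be the quantity of Lemma \ref{mono} for the pairs $(Du_\lambda,\lambda\alpha u_\lambda)$ and $(Dw,\bar c\alpha)$. Then
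\begin{equation}\label{id}
0\le\frac1\lambda\int Q_\lambda=\int v_\lambda(\rho-\alpha\bar m)-\int w\,(\rho-\alpha m_\lambda).
\end{equation}
\end{lem}

\begin{proof}
By Lemma \ref{tight}, $(\sA,\sM)(x,Dw,\bar c\alpha)=(\bar A,\bar m)$. Using \eqref{Tl} and $\dive\bar A=0$, we get
$$\int(A_\lambda-\bar A)\cdot D(v_\lambda-w)=\lambda\int(\rho-\alpha m_\lambda)(v_\lambda-w).$$
Since $\int\alpha m_\lambda=\int\alpha\bar m$, we also have
$$\int(m_\lambda-\bar m)\,\alpha\,(k_\lambda+\lambda v_\lambda-\bar c)=\lambda\int\alpha(m_\lambda-\bar m)v_\lambda .$$
The sum of these two identities is \eqref{id}.
\end{proof}

\begin{prop}\label{strong}
Let $\lambda_n\to0^+$, and let $u_{\lambda_n}$ be solutions. There are a subsequence and an extremal subsolution $v$ such that $k_{\lambda_n}\to\bar c$, $v_{\lambda_n}\to v$ uniformly, $m_{\lambda_n}\to\bar m$ in $L^q(\T^d)$, and $Dv_{\lambda_n}\to Dv$ in $L^s(\Sigma)$.
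\end{prop}

\begin{proof}
We write $n$ for the index $\lambda_n$. By Propositions \ref{limit} and \ref{ergunique}, we may assume that $k_n\to\bar c$, that $m_n\rightharpoonup\bar m$, and that $v_n\to v\in\cS$ uniformly and weakly in $W^{1,s}$. Passing to the limit in \eqref{id} gives $\Phi(v)\ge\Phi(w)$ for all $w\in\cS$. So $v$ is extremal.

Now take $w=v$ in \eqref{id}. Then $Q_n\to0$ in $L^1$, and a.e.\ after a further extraction. The functions $a_n=\lambda_n\alpha u_n$ converge uniformly to $\bar c\alpha$. So \eqref{b4} gives
$$Q_n\ge C^{-1}|Dv_n|^s-C(1+|Dv_n|)^{s-1}(1+|Dv|)-C(1+|Dv|)^{s-1}(1+|Dv_n|).$$
By Young's inequality and \eqref{b1},
$$|Dv_n|^s+m_n^q\le C\big(1+Q_n+|Dv|^s\big).$$
Thus $|Dv_n|^s$ and $m_n^q$ are uniformly integrable, and the sequence $Dv_n(x)$ is bounded for a.e.\ $x$. By Vitali's theorem, it remains to prove a.e.\ convergence along a subsequence.

For a.e.\ $x$, let $p$ be any cluster point of $Dv_n(x)$. By continuity, $Q=0$ for the pairs $(p,\bar c\alpha(x))$ and $(Dv(x),\bar c\alpha(x))$. Lemma \ref{mono} gives
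\begin{equation}\label{cluster}
\sM(x,p,\bar c\alpha(x))=\bar m(x),\qquad\text{and hence}\quad\bar H(x,p)\le0 .
\end{equation}
It also gives $p=Dv(x)$ if $\bar m(x)>0$. So $m_n\to\bar m$ a.e.\ on $\T^d$, and $Dv_n\to Dv$ a.e.\ on $\{\bar m>0\}$.

On $Z=\Sigma\cap\{\bar m=0\}$ we argue by strict convexity, as in Visintin \cite{Vi}. By Lemma \ref{key}, $\bar H(x,Dv)=0$ a.e.\ on $Z$. By \eqref{b2}, $Dv$ is bounded on $Z$, and hence so is $\xi=D_p\bar H(x,Dv)$. Put $\theta_n=\xi\cdot(Dv_n-Dv)$. For a cluster point $p$ as above, \eqref{cluster} gives
\begin{equation}\label{supporting}
\xi(x)\cdot(p-Dv(x))\le\bar H(x,p)-\bar H(x,Dv(x))\le0 .
\end{equation}
So $\theta_n^+\to0$ a.e.\ on $Z$, and therefore in $L^1(Z)$. Weak convergence gives $\int_Z\theta_n\to0$. Hence $\theta_n\to0$ in $L^1(Z)$, and a.e.\ along a subsequence. For the cluster points of this subsequence, both inequalities in \eqref{supporting} are equalities. By strict convexity, $p=Dv(x)$. Thus $Dv_n\to Dv$ a.e.\ on $Z$.
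\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
By Corollary \ref{samegrad}, the restriction of $Dv$ to $\Sigma$ in Proposition \ref{strong} does not depend on the sequence or on the solutions chosen. So $Du_\lambda$ converges in $L^s(\Sigma)$. In the same way, $m_\lambda\to\bar m$ in $L^q$ and $\lambda u_\lambda=k_\lambda+\lambda v_\lambda\to\bar c$ uniformly.

Two extremal subsolutions differ by a constant on $\Omega$, hence on $\overline\Omega$. So the restriction of $v-v(x_0)$ to $\overline\Omega$ does not depend on the sequence either. This proves the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Here $\Sigma=\T^d$. By Proposition \ref{strong} and Corollary \ref{samegrad}, an extremal subsolution exists and is unique up to a constant. Let $u_0$ be the one with $\int u_0\alpha\bar m=0$. Since $\int\alpha\bar m=1$,
$$u_\lambda-\int u_\lambda\alpha\bar m=v_\lambda-\int v_\lambda\alpha\bar m .$$
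So item 1 follows from Proposition \ref{strong}.

By Lemmas \ref{tight} and \ref{key}, $(\bar c,u_0,\bar m)$ solves \eqref{MFG0} and $\bar H(x,Du_0)=0$ a.e. Finally, let $w\in\cS$ with $\int w\alpha\bar m\le0$. Then
$$\int w\rho\le\Phi(w)\le\Phi(u_0)=\int u_0\rho .$$
Equality forces $w$ to be extremal with $\int w\alpha\bar m=0$, that is, $w=u_0$.
\end{proof}

\subsection{A transport formula for \texorpdfstring{$u_0$}{u0}}

\begin{proof}[Proof of Theorem \ref{formula}]
Let $\hat u(x)=\min_{y\in\supp\bar m}\{u_0(y)+h(y,x)\}$. By Lemma \ref{lattice}, $\hat u\in\cS$. The definition of $h$ gives $\hat u\ge u_0$, and $h(y,y)=0$ gives equality on $\supp\bar m$. So
$$0\ge\Phi(\hat u)-\Phi(u_0)=\int(\hat u-u_0)\rho .$$
Since both functions are continuous and $\rho$ has full support, $\hat u=u_0$.

Suppose now that $\alpha\ge0$. Let $\cS_0=\{w\in\cS\mid\int w\alpha\bar m=0\}$, which is compact in $C(\T^d)$ by Lemma \ref{lattice}. By Kantorovich duality \cite[Chapter 1]{San}, $W(\nu)$ is the supremum of $\int\varphi_1\,\dd\nu-\int\varphi_0\,\alpha\bar m$ over continuous pairs with $\varphi_1(x)-\varphi_0(y)\le h(y,x)$. Every $w\in\cS$ gives such a pair $(w,w)$. Conversely, given such a pair, the function $w=\min_y\{\varphi_0(y)+h(y,\cdot)\}$ is in $\cS$ and satisfies $\varphi_1\le w\le\varphi_0$. Therefore
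$$W(\nu)=\max_{w\in\cS_0}\int w\,\dd\nu .$$

By Theorem \ref{main}, the only maximizer for $\nu=\rho$ is $u_0$. Let $w_t$ be a maximizer for $\nu_t=(1-t)\rho+t\delta_x$. Then
$$(1-t)W(\rho)+t\,u_0(x)\le W(\nu_t)=(1-t)\int w_t\rho+t\,w_t(x)\le(1-t)W(\rho)+t\,w_t(x).$$
So the quotient in the statement lies between $u_0(x)$ and $w_t(x)$. The same inequalities show that $\int w_t\rho\to W(\rho)$ as $t\to0$. By compactness and uniqueness, $w_t\to u_0$ uniformly, and the formula follows.
\end{proof}

\section{Uniqueness of the discounted value function}\label{s7}

The argument of Section \ref{s5} has a counterpart for fixed $\lambda$.

\begin{lem}\label{keyl}
If $(u,m)$ solves \eqref{MFGl}, then $\lambda\alpha u+H(x,Du,m)=0$ a.e.\ on $\supp\rho$.
\end{lem}

\begin{proof}
By Lemma \ref{reg}, $u$ is continuous and differentiable a.e. As in Lemma \ref{key}, it is enough to exclude that
$$\lambda\alpha(x_0)u(x_0)+H(x_0,p_0,0)<0$$
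at a point $x_0\in\supp\rho$ where $u$ has differential $p_0$. If this happens, there are $\epsilon,\delta>0$ such that $\lambda\alpha(x)u(x)+H(x,p,0)\le-\delta$ for $|x-x_0|\le\epsilon$ and $|p-p_0|\le2\epsilon$. Construct $\psi$ and $U$ from $u$ as in Section \ref{s5}, with $\tau\le\epsilon$. By convexity, \eqref{compl} and \eqref{bump}, we have a.e.\ on $U$
$$A_\lambda\cdot D\psi\le m\big(H(x,D(u+\psi),m)-H(x,Du,m)\big)=m\big(H(x,D(u+\psi),m)+\lambda\alpha u\big)\le-\delta m .$$
Taking $\varphi=\psi$ in \eqref{Tl}, we obtain
$$0<\lambda\int\rho\psi=\int_U\big(A_\lambda\cdot D\psi+\lambda\alpha m\psi\big)\le\big(\lambda\|\alpha\|_\infty\|\psi\|_\infty-\delta\big)\int_Um .$$
The right hand side is nonpositive for small $\tau$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unique}]
Let $u_1$ and $u_2$ be solutions, with common density $m$. By \eqref{TQ} and Lemma \ref{mono}, $Du_1=Du_2$ and $\alpha u_1=\alpha u_2$ a.e.\ on $\{m>0\}$. By convexity of $H$, the pair $(\frac12(u_1+u_2),m)$ is then also a solution. Lemma \ref{keyl}, applied to these three solutions, and strict convexity give $Du_1=Du_2$ a.e.\ on $\T^d$. So $u_1-u_2$ is a constant $\kappa$, and $\kappa\alpha m=0$ a.e. Since $\int\alpha m=1$, we get $\kappa=0$.
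\end{proof}

\section{Two counterexamples}\label{s8}

In this section $d=1$, $\alpha=1$ and $H=\frac12p^2+V(x)-m$. The functions $V$ and $\rho$ are smooth and even, and $\int V^+=\int\rho=1$. Then $(0,0,V^+)$ solves \eqref{MFG0}, so $\bar c=0$ and $\bar m=V^+$.

Both examples use the same effect. Agents slow down where $V$ is close to $0$, and the mass stored there is taken from the rest of the population. We first quantify this. Below, $\lambda$ is small, and $\kappa$ and $C$ are positive constants independent of $\lambda$.

Let $(u,m)$ solve \eqref{MFGl}, and put
$$J=mu',\qquad b=V+\lambda u,\qquad k=\lambda\int u,\qquad e=m-b^+ .$$
Theorems \ref{thm0} and \ref{general} give $|\lambda u-k|\le C\lambda$, $k\to0$, and $m\to V^+$ in $L^1$. The function $u(-x)$ is also a solution, so uniqueness of the flux shows that $J$ is odd. Therefore
\begin{equation}\label{J}
J(x)=\lambda\int_0^x(m-\rho),\qquad J(\tfrac12)=0,\qquad|J|\le\lambda .
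\end{equation}
Since $m=(b+\frac12u'^2)^+$, we have $e\ge0$ and
\begin{equation}\label{cubic}
m^2(m-b)=\tfrac12J^2\quad\text{a.e.}
\end{equation}
If $b\le0$, then $e=m$ and $m-b=e+|b|$. If $b>0$, then $e=m-b$ and $m=e+b$. In both cases \eqref{cubic} gives
\begin{equation}\label{ebound}
e^3\le\tfrac12\lambda^2,\qquad e^2|b|\le\tfrac12\lambda^2 .
\end{equation}
For an arc $I$, write $E(I)=\int_Ie$ and $\Delta(I)=\int_I(m-V^+)$.

\begin{lem}\label{ex}
Let $I$ be a fixed arc, or the whole circle, on which $V^+\not\equiv0$. Then
\begin{gather}
E(I)-k^--C\lambda\le\Delta(I)\le E(I)-\kappa k^-+C\lambda,\label{e1}\\
E(I)\le\lambda^{2/3}\,\big|I\cap\{|V|\le\lambda^{1/3}\}\big|+\lambda^{5/6}.\label{e2}
\end{gather}
If $z$ satisfies $\int_0^z(V^+-\rho)\neq0$, then $z$ has a neighborhood $N$, independent of $\lambda$, such that
\begin{equation}\label{e3}
e\ge\kappa\lambda^{2/3}\quad\text{a.e.\ on }N\cap\{|V|\le\lambda^{2/3}\}.
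\end{equation}
\end{lem}

\begin{proof}
Let $G_I(k)=\int_I\big((V+k)^+-V^+\big)$. For small $k$, this has the sign of $k$, and $\kappa|k|\le|G_I(k)|\le|k|$. Moreover,
$$|\Delta(I)-E(I)-G_I(k)|\le C\lambda .$$
For $I=\T$ we have $\Delta(\T)=0$ and $0\le E(\T)\le\lambda^{2/3}$. Hence $k^+\le C\lambda$ and $k^-\le C\lambda^{2/3}$. The first bound gives \eqref{e1}. Together, the two bounds give $|b-V|\le C\lambda^{2/3}$.

Where $|V|>\lambda^{1/3}$, we thus have $|b|\ge\frac12\lambda^{1/3}$, so $e\le\lambda^{5/6}$ by \eqref{ebound}. Elsewhere $e\le\lambda^{2/3}$. This proves \eqref{e2}.

By \eqref{J}, $J/\lambda$ converges uniformly to $\int_0^x(V^+-\rho)$. So $|J|\ge\kappa\lambda$ on a neighborhood $N$ of $z$. Where $|V|\le\lambda^{2/3}$, both $m$ and $m-b$ are at most $C\lambda^{2/3}$, and one of them equals $e$. There \eqref{cubic} gives $J^2\le Ce\lambda^{4/3}$, and \eqref{e3} follows.
\end{proof}

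\begin{proof}[Proof of Theorem \ref{counter}, item 1]
For $V=\frac{3\pi}2\cos^3(2\pi x)$ we have $\int V^+=1$ and $\int_0^{1/4}(V^+-1)=\frac14$. Near $z=\frac14$, the set $\{|V|\le\lambda^{2/3}\}$ contains an interval of length $\kappa\lambda^{2/9}$. By \eqref{e3}, $E(\T)\ge\kappa\lambda^{8/9}$. Since $\Delta(\T)=0$, \eqref{e1} gives $k^-\ge\kappa\lambda^{8/9}-C\lambda$. As $|u-k/\lambda|\le C$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}, item 2]
We build two basins, separated by a barrier, whose storage capacities dominate in turn.

Let $\chi:\R\to[0,1]$ be smooth, with $\chi=0$ on $]-\infty,1]$ and $\chi=1$ on $[2,+\infty[$. For $n\ge1$, put $t_n=1/n!$ and $\epsilon_n=\exp(-3^n)$. Define
$$W_1(t)=\sum_{n\text{ odd}}\epsilon_n\chi(t/t_n),\qquad W_2(t)=\sum_{n\text{ even}}\epsilon_n\chi(t/t_n).$$
Since $\sum_n\epsilon_nt_n^{-j}<\infty$ for every $j$, these functions are smooth. They vanish for $t\le0$ and are positive for $t>0$.

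Let $z_1=\frac1{10}$, $y_1=\frac2{10}$, $y_2=\frac3{10}$ and $z_2=\frac4{10}$. Split $[0,\frac12]$ into
$$I_1=[0,y_1],\qquad B=[y_1,y_2],\qquad I_2=[y_2,\tfrac12].$$
Choose smooth, even, $1$-periodic functions $V$ and $\rho$ such that:
\begin{itemize}
\item $V>0$ on $[0,z_1[\,\cup\,]z_2,\frac12]$, $V<0$ on $]z_1,z_2[$, $V\le-1$ on $B$, and $\int V^+=1$;
\item $V(z_1+t)=W_1(-t)-W_1(t)$ and $V(z_2+t)=W_2(t)-W_2(-t)$ for small $|t|$;
\item $\rho=0$ on $B$, $\rho>0$ on $[0,\frac12]\setminus B$, and $\int_{I_i}\rho=\int_{I_i}V^+$ for $i=1,2$.
\end{itemize}
Then $\Sigma=\supp\rho=[-y_1,y_1]\cup[y_2,1-y_2]$. Estimate \eqref{e3} applies at $z_1$ and at $z_2$, because
$$\int_0^{z_1}(V^+-\rho)=\int_{z_1}^{y_1}\rho>0,\qquad\int_0^{z_2}(V^+-\rho)=-\int_{y_2}^{z_2}\rho<0 .$$
On $B$ we have $b\le-\frac12$, so $m=e\le\lambda$ by \eqref{ebound}. By \eqref{J}, for $x\in B$,
\begin{equation}\label{JB}
\frac{J(x)}\lambda=\Delta(I_1)+\int_{y_1}^xm=-\Delta(I_2)-\int_x^{y_2}m .
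\end{equation}

Take $\lambda=\lambda_n=(\epsilon_{n+1}/2)^3$, with $n$ large and odd. For $t\le t_n$ we have $W_1(t)\le2\epsilon_{n+2}=2\epsilon_{n+1}^3\le\lambda^{2/3}$. So \eqref{e3} gives
$$E(I_1)\ge\kappa\lambda^{2/3}t_n .$$
For $t\ge2t_{n+1}$ we have $W_2(t)\ge\epsilon_{n+1}>\lambda^{1/3}$. So \eqref{e2} gives
$$E(I_2)+\lambda\le\lambda^{2/3}\big(4t_{n+1}+2\lambda^{1/6}\big)=o\big(\lambda^{2/3}t_n\big)\quad\text{as }n\to\infty .$$

We claim that $\Delta(I_1)>0$ for large odd $n$. Otherwise, \eqref{JB} gives $\Delta(I_2)\ge-\lambda$. Applying \eqref{e1} to $I_1$ and then to $I_2$, we get
$$E(I_1)\le k^-+C\lambda\le C\big(E(I_2)+\lambda\big),$$
which contradicts the two previous estimates.

By \eqref{JB}, we therefore have $J>0$ on $B$. So $m>0$ and $u'>0$ a.e.\ on $B$, and $\frac12u'^2=m-b\ge\frac12$ there. It follows that
$$u_{\lambda_n}(y_2)-u_{\lambda_n}(y_1)\ge\tfrac1{10}\quad\text{for large odd }n .$$
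For large even $n$, the same argument with $I_1$ and $I_2$ exchanged gives $\Delta(I_2)>0$. Then $J<0$ on $B$, and
$$u_{\lambda_n}(y_2)-u_{\lambda_n}(y_1)\le-\tfrac1{10}.$$
So $u_\lambda(y_2)-u_\lambda(y_1)$ has no limit. By Theorem \ref{general}, the differences of $u_\lambda$ between two points of the same arc do converge. The statement follows for all pairs of points in different arcs.
\end{proof}

\end{document}
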